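\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\per}{\mathrm{per}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\mc}{\mathrm{mc}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\pma}{\mathrm{pm}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\RP}{\mathrm{RP}}
\newcommand{\sP}{\#\mathrm{P}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}

\title{Which fermionants can be approximated?\\
\large The $\alpha$-permanent of undirected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $\alpha$-permanent, or fermionant, counts cycle covers with a weight $\alpha$ per cycle. We determine its approximability on undirected graphs for every rational $\alpha$. On bipartite graphs it has a fully polynomial randomized approximation scheme if $\alpha\in\{1,\frac12,0,-1,-2,\dots\}$. For every other positive $\alpha$ it is $\NP$-hard to approximate within an exponential factor, even in bounded degree. For every other negative $\alpha$ it is $\NP$-hard to decide whether it is nonzero. In particular, the norm of a resonating valence bond state is hard to approximate. On arbitrary graphs the values $-2,-3,\dots$ become hard as well, and $\alpha=\frac12$ is equivalent to counting perfect matchings.
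\end{abstract}

\section{Introduction}

The determinant can be computed in polynomial time. The permanent is $\sP$-hard~\cite{Val79}, but on nonnegative matrices it can be approximated to any relative precision~\cite{JSV04}. Both belong to Vere-Jones's family~\cite{VJ88}
\[
\per_\alpha(A)=\sum_{\pi\in S_N}\alpha^{c(\pi)}\prod_{i=1}^N A_{i,\pi(i)},
\]
where $c(\pi)$ is the number of cycles of $\pi$. Up to sign, $\per_{-k}$ is the fermionant with parameter $k$. Exact computation is hard for every rational $\alpha$ except $0$ and $-1$~\cite{BDF12,MM13,dRA13}. This paper asks which members of the family can be approximated.

We ask this for symmetric matrices, which are the ones met in the main applications. In statistics, $\alpha$-permanents are the densities of permanental processes, and Kou and McCullagh~\cite{KM09} point to the lack of a good approximation algorithm as an obstacle to their use. The importance samplers of~\cite{KM09,HM13} have no polynomial worst-case guarantee. In physics, the $\alpha$-permanent of a bipartite graph is the partition function of the double-dimer model with loop weight $\alpha$. For $\alpha=2$ it is the squared norm of the resonating valence bond state, which has been studied by Monte Carlo methods since~\cite{Sut88,LDA88}.

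The closest earlier work is by Bl\"aser, Dell and Fouz~\cite{BDF12}. They prove inapproximability at a large class of points of the geometric cover polynomial of \emph{directed} graphs, a polynomial that contains $\per_\alpha$ as a line. We claim nothing new about directed graphs. In an undirected graph every edge is also a cycle of length two and every longer cycle can be reversed, and this changes the answer. To my knowledge no classification was known in that case.

We give one for all rational $\alpha$. On bipartite graphs the approximable values are exactly $1$, $\frac12$ and the nonpositive integers, unless $\NP=\RP$. The algorithms are short reductions to the theorem of Jerrum, Sinclair and Vigoda~\cite{JSV04} and to a recent theorem of Chen and Liu~\cite{CL26}. Our main contribution is the hardness of all the other values. Crane~\cite{Cra13} had suggested that negative integers may be easier than other values for exact computation. The exact results above rule this out, but it is true for approximation on bipartite graphs.

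The method comes from de Rugy-Altherre~\cite{dRA13}. He ties copies of a graph together with iff-gadgets, so that each cycle is repeated many times, and he concludes by interpolation. We can use neither his negative edge weights nor interpolation. However, a cycle cover of a bipartite graph already consists of two perfect matchings, and a long subdivided edge ties them together. It makes them agree when $\alpha>1$ and disagree when $0<\alpha<1$. When $\alpha<0$, a bundle of subdivided edges makes them agree exactly. For positive $\alpha$, repetition then produces a gap in place of a linear system. Two other devices are borrowed: the classical use of an even cycle as a Boolean variable, and the tuning of a complete graph so that two phases coexist, as in Goldberg and Jerrum~\cite{GJ12}.

Our hard matrices have zero diagonal. The case of nonnegative matrices that are also positive semidefinite, which is the one closest to~\cite{KM09}, is not settled here.

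\section{Definitions}

The parameter $\alpha$ is a fixed rational, and constants may depend on it. Graphs are simple. Multigraphs may have parallel edges but no loops. The two sides of a bipartite graph are called black and white.

A \emph{cover} of a multigraph is a map $\mu$ from the edges to $\{0,1,2\}$ whose values add up to $2$ at each vertex. Its components are \emph{doubled edges} and \emph{cycles}, where two parallel edges used once each form a cycle. We put
\[
\wt(\mu)=\alpha^{\#\text{doubled edges}}\,(2\alpha)^{\#\text{cycles}},
\qquad Z(G)=\sum_\mu \wt(\mu).
\]
A cycle has two orientations, so for a graph $G$ the number $Z(G)$ is the $\alpha$-permanent of its adjacency matrix.

A bipartite graph with sides of different sizes has no cover. If the sides are equal, a permutation that follows the edges is a pair of perfect matchings, one leaving the black vertices and one leaving the white vertices. From the generating function of permutations by cycles we get
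\begin{equation}\label{eq:z}
z_j:=Z(K_{j,j})=j!\;\alpha(\alpha+1)\cdots(\alpha+j-1),\qquad z_0=1.
\end{equation}

A number $\hat Z$ approximates $Z$ \emph{within a factor} $R$ if both are zero, or if $1/R\le \hat Z/Z\le R$. An \emph{FPRAS} achieves the factor $1+\varepsilon$ with probability at least $3/4$, in time polynomial in the input size and $1/\varepsilon$. We write $\pma(H)$, $\mc(H)$ and $\ind(H)$ for the number of perfect matchings, the size of a maximum cut and the size of a maximum independent set. A graph is \emph{subcubic} if all its degrees lie in $\{1,2,3\}$.

We use five known results.
\begin{itemize}
\item[(F1)] The permanent of a nonnegative matrix has an FPRAS~\cite{JSV04}.
\item[(F2)] Given a rational positive semidefinite matrix $Q$ and an independence oracle for a matroid on its index set, the sum of $\det Q[S]$ over the bases $S$ has an FPRAS~\cite[Corollary C.13]{CL26}.
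\item[(F3)] There is an $\varepsilon_0>0$ such that, for subcubic graphs $H$ with $n$ vertices, it is $\NP$-hard to compute $\mc(H)$ with additive error $\varepsilon_0n$. The same holds for $\ind(H)$~\cite{BK99,AK00}.
\item[(F4)] Computing $\pma$ is $\sP$-hard on bipartite graphs. Deciding whether a matrix with entries in $\{-1,0,1,2,3\}$ has nonzero permanent is $\NP$-hard, since Valiant's reduction gives a permanent equal to a power of $4$ times the number of satisfying assignments~\cite{Val79}.
\item[(F5)] For rational $x<-1/8$, it is $\sP$-hard to approximate within a factor $1.01$ the absolute value of the matching polynomial $\sum_M x^{|M|}$ of a graph of maximum degree $3$~\cite{BGGS21}.
\end{itemize}

\section{Bipartite graphs}

\begin{thm}\label{thm:bip}
Let $\alpha$ be rational, and consider $Z(G)$ for bipartite graphs $G$ with $N$ vertices.
\begin{itemize}
\item If $\alpha\in\{1,\frac12,0,-1,-2,\dots\}$, then $Z$ has an FPRAS.
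\item For every other $\alpha>0$ there is a $c>1$ such that approximating $Z(G)$ within a factor $c^N$ is $\NP$-hard, even on graphs of bounded degree.
\item For every other $\alpha<0$, deciding whether $Z(G)\ne0$ is $\NP$-hard. Hence so is approximating $Z(G)$ within any factor.
\end{itemize}
\end{thm}

The second item is optimal up to the value of $c$. Indeed, $Z(G)$ lies within a factor $\max(\alpha,1/\alpha)^N$ of the permanent, which can be approximated deterministically within $(1+\varepsilon)^N$~\cite{DJ26}.

Each hard graph is described by a multigraph, its \emph{skeleton}, in which some edges are replaced by gadgets. The first gadget is the \emph{wire of order $L$}, a path of $2L+1$ edges.

\begin{lem}\label{lem:wire}
Let $\alpha\ne0$. Let $G$ be obtained from a skeleton by replacing each edge $e$ with a wire of order $L_e\ge0$. Then, summing over the covers of the skeleton,
\[
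Z(G)=\alpha^{\sum_e L_e}\sum_\mu \wt(\mu)\prod_{e:\ \mu(e)=1}\alpha^{-L_e}.
\]
\end{lem}

In a bipartite graph, $\mu(e)=1$ means that exactly one of the two perfect matchings contains $e$. A long wire is therefore an approximate iff-gadget when $\alpha>1$, and an approximate exclusive-or when $0<\alpha<1$.

For negative $\alpha$ there is an exact version. Write $\alpha=-a/b$ with positive integers $a,b$. A \emph{link} is a bundle of $b$ wires of order $1$ and $a$ wires of order $2$, all with the same two ends. Put
\[
\omega=b(1-\alpha^{-2})+a(1-\alpha^{-4}).
\]
If $\alpha\neq-1$, the two terms are nonzero and have the same sign, so $\omega\ne0$.

\begin{lem}\label{lem:link}
Let $\alpha<0$, and let $G$ be obtained from a skeleton by replacing $t$ of its edges with links. Then
\[
Z(G)=\alpha^{(b+2a)t}\sum_\mu\wt(\mu)\,\omega^{\#\text{doubled links}},
\]
where the sum is over the covers of the skeleton in which every link has multiplicity $0$ or $2$.
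\end{lem}

Both lemmas are proved in Appendix~\ref{app:iff}. Both replacements preserve bipartiteness. We now treat the three ranges of $\alpha$ in turn.

When $0<\alpha<1$, wires force single lines, and each closed line has weight $2\alpha$. We repeat such a line many times for each edge of a given graph.

\begin{prop}\label{prop:small}
Let $0<\alpha<1$ with $\alpha\ne\frac12$, and let $\varepsilon>0$. There is a constant $\Lambda>1$ with the following property. From a subcubic graph $H$ with $n$ vertices one can compute in polynomial time a rational $Z_0>0$ and a bipartite graph $G$, with $O(n)$ vertices and maximum degree $3$, such that
\[
\bigl|\log_\Lambda (Z(G)/Z_0)-\mc(H)\bigr|\le\varepsilon n.
\]
\end{prop}

\begin{proof}
Put $\beta=2\alpha$ and $\theta=\max(\beta,1/\beta)>1$. Let $E$ be the edge set of $H$, so $|E|\le 3n/2$. The constants $\ell\ge2$ and $L\geq1$ are chosen at the end.

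\emph{The skeleton.} For each vertex $u$ of $H$ take a \emph{ring}, that is, a cycle with $2\ell\deg(u)$ vertices. Cut it into consecutive segments of $2\ell$ vertices, one for each edge at $u$. Number each segment $1,\dots,2\ell$ in a fixed direction around the ring.

For an edge $uv$ of $H$, call its two segments $u_1,\dots,u_{2\ell}$ and $v_1,\dots,v_{2\ell}$. Join $u_i$ to $v_{\varphi(i)}$ by a wire of order $L$, where
\[
\varphi(i)=2\ell+1-i\quad\text{if }\beta<1,
\qquad
\varphi(i)\equiv i+1 \pmod{2\ell}\quad\text{if }\beta>1.
\]
In both cases $\varphi$ changes parity and $\varphi(2\ell)=1$. So the skeleton is bipartite and cubic, and it has at most $3\ell n$ wires. Let $D(\mu)$ be the set of wires whose multiplicity is not $1$. Lemma~\ref{lem:wire} gives
\begin{equation}\label{eq:small}
Z(G)=\sum_\mu\wt(\mu)\,\alpha^{L|D(\mu)|}.
\end{equation}

\emph{Covers with $D(\mu)=\emptyset$.} In such a cover each ring carries one of its two perfect matchings. Record the choice as $s_u\in\{0,1\}$, in such a way that $u_iu_{i+1}$ is used exactly when $i+s_u$ is odd. These covers correspond to the cuts $s$ of $H$, and all their components are cycles.

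Call an edge \emph{special} if it joins the end of a segment to the start of the next one, or if it is a wire $u_{2\ell}v_1$. There are $3|E|\le5n$ special edges, so at most $5n$ cycles use one.

Any other cycle lies in a ladder with rungs $u_iv_{\varphi(i)}$, $1\le i\le2\ell-1$. It contains the rung at each of its vertices, so it is one of the $2\ell-2$ squares of this ladder. The $i$-th square has sides $u_iu_{i+1}$ and $v_jv_{j+1}$, where $j=2\ell-i$ if $\beta<1$ and $j=i+1$ if $\beta>1$. It belongs to the cover exactly when $i+s_u$ and $j+s_v$ are both odd.

Hence, if $\beta<1$, the ladder contributes $\ell-1$ cycles when $s_u=s_v$ and none otherwise. If $\beta>1$, it contributes $\ell-1$ cycles when $s_u\ne s_v$ and none otherwise. Put $\Lambda=\theta^{\ell-1}$. Put $Z_0=\Lambda^{-|E|}$ if $\beta<1$ and $Z_0=1$ if $\beta>1$. Writing $\mathrm{cut}(s)$ for the size of the cut, we have in both cases
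\begin{equation}\label{eq:cut}
\theta^{-5n}\le\frac{\wt(\mu)}{Z_0\Lambda^{\mathrm{cut}(s)}}\le\theta^{5n}.
\end{equation}

\emph{The other covers.} Fix a set $D$ of wires, and call a ring \emph{damaged} if it meets $D$. The damaged rings contain at most $12\ell|D|$ vertices and meet at most $24\ell|D|$ edges. If $D(\mu)=D$, each undamaged ring still carries a perfect matching. So there are at most $2^n3^{24\ell|D|}$ such covers.

Given one of them, let $\mu^*$ be the cover with $D(\mu^*)=\emptyset$ that has the same matchings on the undamaged rings and $s_u=0$ on the others. The components that avoid the damaged rings are the same in $\mu$ and $\mu^*$. Each of the two covers has at most $12\ell|D|$ other components. Their weights lie in $[1/\kappa,\kappa]$, where $\kappa=\max(2,1/\alpha)$. Thus
\[
\wt(\mu)\le\kappa^{24\ell|D|}\,\wt(\mu^*).
\]

Summing over $D$ in~\eqref{eq:small} and using~\eqref{eq:cut}, we obtain
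\[
\theta^{-5n}\le\frac{Z(G)}{Z_0\Lambda^{\mc(H)}}
\le2^n\theta^{5n}\bigl(1+(3\kappa)^{24\ell}\alpha^L\bigr)^{3\ell n}.
\]
Choose $\ell$ so that $4\theta^5\le\Lambda^\varepsilon$. Then choose $L$ so that the last factor is at most $2^n$.
\end{proof}

When $\alpha>1$, wires are almost always unused or doubled. They then behave like the edges of an ordinary perfect matching, and hardness has to come from the parts of the graph between them. We use complete bipartite graphs, where by~\eqref{eq:z} the number of covers grows like the square of the number of perfect matchings. For $\lambda>0$ and an integer $m\ge0$, put
\begin{equation}\label{eq:f}
f_i=\sum_{j=0}^m\binom mj\lambda^{-j}z_{i+j}.
\end{equation}

\begin{lem}\label{lem:block}
Let $\alpha>1$. There are integers $m\ge0$ and $t_0,t\ge1$ such that, with $\lambda=\alpha t_0$ and $\tau=\alpha t$,
\[
\tau f_2\le f_3,\qquad \tau^2f_1\le f_3,
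\]
and $\Lambda:=\tau^3f_0/f_3$ is larger than any prescribed constant.
\end{lem}

The proof is in Appendix~\ref{app:block}. The lemma provides a gadget that earns a large reward for taking three resources together and no reward for taking only some of them.

\begin{prop}\label{prop:large}
Let $\alpha>1$ and $\varepsilon>0$. There is a constant $\Lambda>1$ with the following property. From a subcubic graph $H$ with $n$ vertices one can compute in polynomial time a rational $Z_0>0$ and a bipartite graph $G$, with $O(n)$ vertices and bounded degree, such that
\[
\bigl|\log_\Lambda (Z(G)/Z_0)-\ind(H)\bigr|\le\varepsilon n.
\]
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:block} so that $\Lambda^\varepsilon\ge128\alpha^6$. All wires have the same order $L\geq1$, chosen at the end.

\emph{The skeleton.} A \emph{socket} is a black vertex $p$ and a white vertex $q$ joined by a wire. Each edge of $H$ gets one socket, which belongs to both of its endpoints. Add private sockets so that every vertex of $H$ has exactly three.

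Each vertex of $H$ also gets a \emph{block}. This is a complete bipartite graph of ordinary edges on black vertices $x_1,\dots,x_{m+3}$ and white vertices $y_1,\dots,y_{m+3}$. For $i\le m$, add $t_0$ parallel wires between $x_i$ and $y_i$. The six remaining vertices are the \emph{ports}. Assign the three pairs $(x_i,y_i)$ of ports to the three sockets of the vertex. Join $x_i$ to $q$ by $t$ parallel wires, and join $y_i$ to $p$ by one wire.

Let $W$ be the set of wires, so $|W|=O(n)$. This time let $D(\mu)$ be the set of wires of multiplicity $1$. Lemma~\ref{lem:wire} gives
\[
Z(G)=\alpha^{L|W|}\sum_\mu\wt(\mu)\,\alpha^{-L|D(\mu)|}.
\]
Put $Z_0=\alpha^{L|W|}(\lambda^mf_3)^n$.

\emph{One block.} Suppose that no wire with an end in a given block has multiplicity $1$. Call a port \emph{active} if a doubled wire joins it to its socket. The rest of the block is covered internally, so there are as many black as white active ports, say $h$ of each.

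Fix the set of active ports, and sum the weight of the components that meet the block. An active black port contributes $t\alpha=\tau$, and an active white port contributes $\alpha$. An index $i\le m$ for which one of the wires $x_iy_i$ is doubled contributes $t_0\alpha=\lambda$. If $j$ indices $i\le m$ use no wire, what remains is $K_{j+3-h,\,j+3-h}$. The total is therefore
\begin{equation}\label{eq:block}
\alpha^h\tau^h\sum_{j=0}^m\binom mj\lambda^{m-j}z_{j+3-h}
=\alpha^h\tau^h\lambda^mf_{3-h}.
\end{equation}
For $h=0$ this equals $\lambda^mf_3$. By Lemma~\ref{lem:block} it is at most $\alpha^3\lambda^mf_3$ for $h=1,2$, and it equals $\alpha^3\Lambda\lambda^mf_3$ for $h=3$.

\emph{Lower bound.} Take a maximum independent set of $H$. Make all ports of its blocks active and all other ports inactive, and double the wires of the unused sockets. By~\eqref{eq:block}, these covers alone give $Z(G)\ge Z_0\Lambda^{\ind(H)}$.

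\emph{Upper bound.} Fix $D\subseteq W$, and call a block \emph{damaged} if it meets $D$. A wire meets at most one block, so at most $|D|$ blocks are damaged. We bound the total weight of the covers with $D(\mu)=D$ by sorting their components into three kinds.
\begin{itemize}
\item A component that meets an undamaged block meets no other block. Each such block has at most $64$ choices of active ports, and~\eqref{eq:block} applies to each choice. A block with $h=3$ occupies both vertices of each of its sockets, so these blocks form an independent set of $H$.
\item At most $2m+6$ components meet a given damaged block, and each has weight at most $2\alpha$. If $e_0$ edges have an end in a block, there are at most $3^{e_0}$ choices for their multiplicities. So each damaged block contributes at most the constant $C=3^{e_0}(2\alpha)^{2m+6}$, which does not depend on $L$.
\item A component that meets no block is a doubled socket wire. These are determined by the rest of the cover, and their total weight is at most $\alpha^{3n}$.
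\end{itemize}
Since $\lambda^mf_3\ge1$ and $\Lambda\ge1$, these covers have total weight at most
\[
(64\alpha^6\lambda^mf_3)^n\,\Lambda^{\ind(H)}\,C^{|D|}.
\]
Summing over $D$ gives
\[
Z(G)\le Z_0\,\Lambda^{\ind(H)}\,(64\alpha^6)^n\,(1+C\alpha^{-L})^{|W|}.
\]
Choose the constant $L$ so that the last factor is at most $2^n$.
\end{proof}

When $\alpha<0$, links reproduce the permanent exactly. What matters is whether they can also reproduce negative entries.

\begin{prop}\label{prop:neg}
Let $\alpha<0$ with $\alpha\ne-1$. Computing $Z$ exactly on bipartite graphs is $\sP$-hard. If $\alpha$ is not an integer, deciding whether $Z\ne0$ on bipartite graphs is $\NP$-hard.
\end{prop}

\begin{proof}
Replace every edge of a bipartite graph $H$ by a link. By Lemma~\ref{lem:link}, the result has $Z$ equal to $\pma(H)$ times a known nonzero rational. With (F4), this proves the first claim.

Now let $\alpha$ be a non-integer, so that every $z_j$ is nonzero. A \emph{connector of size $j$} between a black vertex $u$ and a white vertex $v$ is a new copy of $K_{j,j}$, with a link from $u$ to one of its white vertices and a link from one of its black vertices to $v$.

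In the sum of Lemma~\ref{lem:link}, the two links are either both doubled or both unused, because $K_{j,j}$ minus one vertex has no cover. In the first case the connector covers $u$ and $v$ and contributes $(\alpha\omega)^2z_{j-1}$. In the second it contributes $z_j$. So, up to the factor $z_j$, it acts as a matching edge of weight
\[
g_j=(\alpha\omega)^2\,\frac{z_{j-1}}{z_j}=\frac{(\alpha\omega)^2}{j(\alpha+j-1)}.
\]
We have $g_1<0$, and $g_J>0$ for $J=\lceil-\alpha\rceil+1$. Both are rational, so there are positive integers $n_+,n_-$ with $n_+g_J=-n_-g_1=:\eta$.

Let $P$ be an $n\times n$ matrix with entries in $\{-1,0,1,2,3\}$. Take a black vertex for each row and a white vertex for each column. If $P_{uv}>0$, put $n_+P_{uv}$ connectors of size $J$ between $u$ and $v$. If $P_{uv}=-1$, put $n_-$ connectors of size $1$. The connectors whose links are doubled must form a perfect matching of rows to columns. Hence $Z$ equals $\eta^n\per(P)$ times a nonzero constant, and (F4) applies.
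\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bip}]
The third item is Proposition~\ref{prop:neg}.

For the second item, apply Proposition~\ref{prop:small} or~\ref{prop:large} with $\varepsilon=\varepsilon_0/3$. The graph $G$ has $N=O(n)$ vertices, so we can fix $c>1$ with $N\log_\Lambda c\le\varepsilon_0n/3$. An approximation of $Z(G)$ within $c^N$ then gives $\mc(H)$ or $\ind(H)$ with additive error less than $\varepsilon_0n$. This is $\NP$-hard by (F3).

It remains to give the algorithms. The case $\alpha=0$ is trivial, and $\alpha=1$ is (F1).

For $\alpha=\frac12$ we use a known identity (see~\cite{Fre10}). Let $G[2]$ be obtained by replacing each vertex with two twins and each edge with the four edges between the twins. Each perfect matching of $G[2]$ projects to a cover of $G$. A doubled edge has $2$ lifts and a cycle of length $r$ has $2^r$, so
\begin{equation}\label{eq:half}
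\pma(G[2])=2^NZ(G).
\end{equation}
The graph $G[2]$ is bipartite, and (F1) applies.

Finally let $\alpha=-k$ with $k$ a positive integer. We may assume that the sides $X,Y$ of $G$ both have size $n$. Let $B$ be the $X\times Y$ biadjacency matrix. Write $k^{c(\pi)}$ as the number of colourings of the cycles of $\pi$ with $k$ colours, and sum first over the permutations of each colour class. A class $I\cup J$, with $I\subseteq X$ and $J\subseteq Y$, contributes $(-1)^{|I|}\det(B_{I,J})^2$ if $|I|=|J|$, and $0$ otherwise. Thus
\begin{equation}\label{eq:ferm}
(-1)^nZ(G)=\sum\ \prod_{i=1}^k\det(B_{I_i,J_i})^2,
\end{equation}
where the sum is over the ordered partitions $X=\bigsqcup I_i$ and $Y=\bigsqcup J_i$ with $|I_i|=|J_i|$.

Let $V=(\mathrm{Id}\mid B)$, with columns indexed by $X\cup Y$. When $|I|=|J|$, the principal minor of $V^TV$ on $(X\setminus I)\cup J$ is $\det(B_{I,J})^2$. Let $Q$ be the direct sum of $k$ copies of $V^TV$. Consider the partition matroid whose bases contain $k-1$ copies of each element of $X$ and one copy of each element of $Y$.

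A basis $S$ corresponds to a pair of ordered partitions, its trace on the $i$-th copy being $(X\setminus I_i)\cup J_i$. It has $kn$ elements, and $V^TV$ has rank $n$. So $\det Q[S]$ vanishes unless $|I_i|=|J_i|$ for all $i$, and in that case it is the corresponding term of~\eqref{eq:ferm}. Now (F2) gives an FPRAS.
\end{proof}

Put a qubit on each vertex of a bipartite graph. Its \emph{resonating valence bond state} is
\[
\sum_M\ \bigotimes_{uv\in M}\bigl(|0\rangle_u|1\rangle_v-|1\rangle_u|0\rangle_v\bigr),
\]
where $M$ runs over the perfect matchings and $u$ denotes the black end of each edge. The inner product of the terms for $M$ and $M'$ is $2$ to the number of components of $M\cup M'$~\cite{Sut88}. The squared norm is therefore $Z(G)$ at $\alpha=2$.

\begin{coro}
There is a $c>1$ such that the norm of the resonating valence bond state of a bounded-degree bipartite graph with $N$ vertices is $\NP$-hard to approximate within a factor $c^N$.
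\end{coro}

\section{Arbitrary graphs}

The negative integers were approximable because~\eqref{eq:ferm} is a sum of squares. Odd cycles destroy this property.

\begin{thm}\label{thm:all}
Let $\alpha$ be rational, and consider $Z(G)$ for all graphs $G$.
\begin{itemize}
\item If $\alpha\in\{0,-1\}$, then $Z$ is computable in polynomial time.
\item If $\alpha=1$, then $Z$ has an FPRAS.
\item If $\alpha=\frac12$, then $Z$ has an FPRAS if and only if the number of perfect matchings of an arbitrary graph has one.
\item For every other $\alpha$, there is no FPRAS for $Z$ unless $\NP=\RP$.
\end{itemize}
\end{thm}

\begin{proof}
For $\alpha=0$ and $\alpha=-1$ we have zero and a determinant. The case $\alpha=1$ is (F1).

Let $\alpha=\frac12$. Identity~\eqref{eq:half} holds for all graphs and gives one direction. For the other, take two copies of a graph $H$, and join the two copies of each vertex by a wire of order $L$. Formula~\eqref{eq:small} holds for this skeleton. Its covers with $D(\mu)=\emptyset$ are the pairs of perfect matchings of $H$, and each has weight $1$. All covers have weight at most $1$. If the skeleton has $e$ edges, we get
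\[
\pma(H)^2\le Z(G)\le\pma(H)^2+3^e2^{-L}.
\]
Take $L=O(e+\log(1/\varepsilon))$ so that the error term is at most $\varepsilon/10$. An approximation of $Z(G)$ then shows whether $\pma(H)=0$, and otherwise its square root approximates $\pma(H)$.

For the last item, Theorem~\ref{thm:bip} leaves only $\alpha=-k$ with $k\ge2$ an integer. Take $a=k$ and $b=1$, so that $\omega>2$. Let $H$ have $n$ vertices and maximum degree $3$. Replace each of its edges by a link, and attach to each vertex a triangle with two new vertices.

In the sum of Lemma~\ref{lem:link}, the doubled links form a matching $M$ of $H$. At a matched vertex the opposite edge of the triangle is doubled, with weight $\alpha$. At an unmatched vertex the triangle is a cycle, with weight $2\alpha$. So, up to a known nonzero factor, $Z$ equals
\[
\sum_M(\alpha\omega)^{|M|}\alpha^{2|M|}(2\alpha)^{n-2|M|}
=(2\alpha)^n\sum_M\Bigl(\frac{\alpha\omega}4\Bigr)^{|M|}.
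\]
Since $\alpha\omega/4<-1$, approximating this is $\sP$-hard by (F5).
\end{proof}

\section{Conclusion and Perspectives}

For exact computation the determinant stands alone in its family. For approximation on bipartite graphs it is the first of an infinite sequence of tractable values, while the permanent has a single companion, $\alpha=\frac12$. The wire accounts for the two positive exceptions. At $\alpha=1$ it does not couple the two matchings. At $\alpha=\frac12$ it does couple them, but the cycles that it creates have weight $1$. On the negative side, the integers are the values at which the sequence $z_j$ reaches zero before it can supply a connector of the opposite sign.

Two natural restrictions remain open. The first is to nonnegative positive semidefinite matrices, where the diagonal is large enough to break a wire. The second is to planar graphs and subgraphs of lattices, which our constructions do not produce. It would also be interesting to know whether degree $3$ suffices for hardness when $\alpha>1$, as it does in Proposition~\ref{prop:small}.

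\appendix

\section{Appendix: The iff-gadgets}\label{app:iff}

\begin{proof}[Proof of Lemma~\ref{lem:wire}]
Consider the wire of order $L$ that replaces an edge $e$. Its inner vertices have degree $2$, so in any cover its multiplicities are $i,2-i,i,\dots,i$ for some $i\in\{0,1,2\}$. Setting $\mu(e)=i$ gives a bijection between the covers of $G$ and those of the skeleton.
\begin{itemize}
\item If $i=0$, the wire carries $L$ doubled edges where the skeleton has none.
\item If $i=2$, it carries $L+1$ doubled edges where the skeleton has one.
\item If $i=1$, it only lengthens a cycle.
\end{itemize}
The weight is multiplied by $\alpha^L$ in the first two cases and is unchanged in the third.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:link}]
First replace each link by $a+b$ parallel edges, and apply Lemma~\ref{lem:wire} to these. Each link yields a factor $\alpha^{b+2a}$. Its $i$-th edge yields a further factor $\rho_i$ when it is used once, where $b$ of the $\rho_i$ equal $\alpha^{-1}=-b/a$ and $a$ of them equal $\alpha^{-2}=b^2/a^2$. Therefore
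\[
\sum_i\rho_i=-\frac{b^2}a+\frac{b^2}a=0.
\]
Group the covers according to the total multiplicity of each bundle, which defines a cover of the skeleton. Within a group, the choices inside different bundles are independent.
\begin{itemize}
\item A bundle of total multiplicity $0$ contributes $1$.
\item In a bundle of total multiplicity $1$, the choice of the edge does not affect the number of components of either kind. The sum over this choice has the factor $\sum_i\rho_i$, so the whole group cancels.
\item A bundle of total multiplicity $2$ is a component by itself, either a doubled edge or a cycle of two parallel edges. It contributes
\[
\alpha(a+b)+2\alpha\sum_{i<j}\rho_i\rho_j
=\alpha\Bigl(a+b-\sum_i\rho_i^2\Bigr)=\alpha\omega.
\]
This is $\omega$ times the weight of a doubled edge of the skeleton.\qedhere
\end{itemize}
\end{proof}

\section{Appendix: The block, proof of Lemma~\ref{lem:block}}\label{app:block}

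Put $r_i=f_{i+1}/f_i$. The ratios $z_{j+1}/z_j=(j+1)(\alpha+j)$ are increasing and at least $\alpha$. In particular $z_jz_{j+2}\ge z_{j+1}^2$, and the Cauchy--Schwarz inequality applied to~\eqref{eq:f} gives $f_if_{i+2}\ge f_{i+1}^2$. Hence
\[
\alpha\le r_0\le r_1\le r_2.
\]

\begin{lem}\label{lem:ratio}
For every integer $K\ge1$ there are integers $m\ge0$ and $t_0\ge1$ such that $r_1\ge Kr_0$ when $\lambda=\alpha t_0$.
\end{lem}

\begin{proof}
Suppose that $r_1<Kr_0$ for all $m$ and $t_0$. Let $M$ be a positive integer, and take $t_0=4KM$. We now show the dependence on $m$ in the notation. Pascal's rule gives
\[
f_i(m+1)=f_i(m)+f_{i+1}(m)/\lambda.
\]
Consequently
\[
r_0(m+1)\le\frac{f_1(m)+f_2(m)/\lambda}{f_0(m)}
=r_0(m)+\frac{r_0(m)r_1(m)}\lambda
\le r_0(m)+\frac{r_0(m)^2}{4\alpha M}.
\]
Since $r_0(0)=\alpha$, induction gives $r_0(m)\le\alpha(1+m/M)\le2\alpha$ for $m\le M$. Since $f_0(0)=1$, it follows that
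\[
f_0(M)=\prod_{m<M}\Bigl(1+\frac{r_0(m)}\lambda\Bigr)
\le e^{2\alpha M/\lambda}=e^{1/(2K)}<2.
\]
On the other hand, for each fixed $j$, a single term of~\eqref{eq:f} gives
\[
f_0(M)\ge\binom Mj\frac{z_j}{(4K\alpha M)^j}
\ \xrightarrow[M\to\infty]{}\
\frac{\alpha(\alpha+1)\cdots(\alpha+j-1)}{(4K\alpha)^j}.
\]
The limit exceeds $2$ when $j$ is large enough, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:block}]
Take $m$ and $t_0$ from Lemma~\ref{lem:ratio}, and put $t=\lfloor\sqrt{r_1r_2}/\alpha\rfloor\ge1$. Then
\[
\tfrac12\sqrt{r_1r_2}\le\tau\le\sqrt{r_1r_2}\le r_2.
\]
The upper bounds give $\tau f_2\le f_3$ and $\tau^2f_1\le f_3$. The lower bound gives
\[
\Lambda=\frac{\tau^3}{r_0r_1r_2}\ge\frac{\sqrt{r_1r_2}}{8r_0}\ge\frac{r_1}{8r_0}\ge\frac K8,
\]
and $K$ is arbitrary.
\end{proof}

\end{document}
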